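\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\wO}{\widetilde{O}}

\title{Tight Bounds for Sublinear Set Cover with Membership Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study set cover in the membership query model. The input $(\U,\F)$ has at most $n$ elements and $n$ sets, and a query asks whether a given set contains a given element. Sublinear algorithms for metric Steiner tree use this model to estimate $|\U|-\SC(\U,\F)$, where $\SC$ is the optimal cover size. The cost of that task has been lowered from $\wO(n^{7/4})$ to $\wO(n^{5/3})$, and recently to $\wO(n^{3/2})$.

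We obtain a $(1/2,\eps|\U|)$-approximation for it with $n^{1+o(1)}$ queries, which is optimal up to the $o(1)$. We also determine the complexity of estimating $\SC$ itself. For a large constant $C$ and every $\alpha$ between $C\log n$ and $n^{1/C}$, an $\alpha$-estimate takes
\[ n^2\big/\,2^{\Theta(\sqrt{\log n\,\log\alpha})} \]
queries. So no $n^{o(1)}$-approximation is truly subquadratic, although the saving over $n^2$ exceeds every polylogarithm. As an application, we beat factor $2$ for the Steiner tree cost in $\{1,2\}$-metrics with $n^{1+o(1)}$ queries. General metrics are known to require $n^{3/2-o(1)}$.
\end{abstract}

\section{Introduction}

An instance of set cover consists of a universe $\U$ and a family $\F$ of subsets whose union is $\U$. We write $\SC(\U,\F)$ for the fewest sets of $\F$ that cover $\U$. The greedy algorithm has a logarithmic approximation ratio, and no polynomial-time algorithm does substantially better unless $\mathrm{P}=\mathrm{NP}$ \cite{Feige,DS}. We ask how much of the input must be read to estimate the optimum.

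\begin{definition}[Set Cover with Membership Queries]
The algorithm knows the names of the at most $n$ elements and $n$ sets, and may ask whether $e\in S$. An \emph{$(\alpha,\beta)$-estimate} is a number between $\SC$ and $\alpha\,\SC+\beta$, and an \emph{$\alpha$-estimate} is one with $\beta=0$. Query complexity is the worst-case number of queries of a randomized algorithm that succeeds with probability $2/3$.
\end{definition}

Chen, Khanna and Tan \cite{CKT} met this model while estimating the cost of a metric Steiner tree within a factor below $2$. There, a set is a Steiner point, an element is a cluster of terminals, and membership is decided by distance queries. They needed the following variant.

\begin{definition}[Threshold Set Cover]
Let $\chi=|\U|-\SC(\U,\F)$. A \emph{$(\gamma,\beta)$-approximation} is a number between $\gamma\chi-\beta$ and $\chi$.
\end{definition}

They gave a $(1/4,\eps|\U|)$-approximation with $\wO(n^{7/4})$ queries. Mahabadi, Roghani, Tarnawski and Vakilian \cite{MRTV25} obtained a $(1/2,\eps|\U|)$-approximation with $\wO(n^{5/3})$ queries. The same authors \cite{MRTV26} recently lowered the cost of both the set cover step and the Steiner tree algorithm to $\wO(n^{3/2})$. They also proved that the exponent $3/2$ is optimal for Steiner tree. That lower bound does not apply to the set cover problem.

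Most other work on sublinear set cover assumes \emph{list queries}, which report the elements of a set or the sets containing an element. See \cite{IMRVY} for general instances and \cite{NO,YYI,GMRV,MRRS} for local algorithms. For sets of size at most $\Delta$ and elements of frequency at most $f$, Mitrovi\'c, Ramachandran, Rubinfeld and Singhal \cite{MRRS} give an $O(\log\Delta)$-approximation with $f^{O(\log\Delta)}$ list queries. As noted in \cite{MRTV25}, such algorithms do not apply directly under membership queries.

\subsection{Our Results}

Our first result settles the exponent of Threshold Set Cover.

\begin{theorem}[Threshold Set Cover]\label{thm:thsc}
For every fixed $\eps\in(0,1/4]$, a $(1/2,\eps|\U|)$-approximation can be computed with high probability in $n\cdot2^{O(\sqrt{\log n})}$ membership queries and time. Every algorithm for this task needs $\Omega(n)$ queries.
\end{theorem}

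Our second result does the same for set cover itself, and also finds the order of the subpolynomial factor. In the next two theorems, $C$ is a sufficiently large absolute constant.

\begin{theorem}[Set Cover]\label{thm:sc}
For $C\log n\le\alpha\le n^{1/C}$, the membership query complexity of an $\alpha$-estimate is $n^2/2^{\Theta(\sqrt{\log n\log\alpha})}$.
\end{theorem}

For instance, the greedy ratio $\Theta(\log n)$ costs $n^2/2^{\Theta(\sqrt{\log n\log\log n})}$ queries, and a ratio $n^{\delta}$ costs $n^{2-\Theta(\sqrt\delta)}$. Additive error changes the picture. For fixed $\eps$, an $(O(\log\frac1\eps),\eps n)$-estimate takes only $O(n)$ queries (Proposition~\ref{prop:upper}). The next theorem describes how the cost grows as $\eps$ shrinks.

\begin{theorem}[Additive Error]\label{thm:add}
Let $\alpha\ge C$ and $\eps=2^{-\ell}$, where $C\log\alpha\le\ell\le\min\{\alpha^{2/3},\sqrt{\log n\log\alpha}\}$. The membership query complexity of an $(\alpha,\eps n)$-estimate is $n\cdot2^{\Theta(\ell^2/\log\alpha)}$.
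\end{theorem}

By the lower bound of \cite{MRTV26}, Theorem~\ref{thm:thsc} cannot speed up Steiner tree estimation in general metrics. The hard instances there use three distances: $1$, $2$, and one close to $0$. We show that the last is essential.

\begin{theorem}[Steiner Tree in $\{1,2\}$-Metrics]\label{thm:st}
In an $n$-point metric whose nonzero distances lie in $\{1,2\}$, the Steiner tree cost can be estimated within a factor $15/8$, with high probability, using $n^{1+o(1)}$ distance queries.
\end{theorem}

The constants in the exponents of Theorems~\ref{thm:sc} and~\ref{thm:add} are not determined. Neither is the complexity of multiplicative estimation for $\alpha=o(\log n)$.

\section{Technical Overview}

\paragraph{First step: sparsifying without removing large sets.}
The algorithms of \cite{CKT,MRTV25,MRTV26} examine every set in order to discard those with more than $P$ elements, which costs about $n^2/P$ queries. We skip this step. As in \cite{CKT,MRTV25}, a small random family of sets covers the frequent elements. Our observation is that an element lying in $f$ sets is recognized as covered after about $n/f$ queries, and only $f$ sets ever ask about it. So the uncovered part of an average set is cheap to list, even if large sets remain.

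When $|\U|\ll n$, many sets may still be large. We then sample again, at a higher rate, among the large sets only. The same cancellation works on the other side, because a set with $t$ uncovered elements is recognized as large after a $1/t$ fraction of it has been read. Each round multiplies the total cost by a constant, and about $\sqrt{\log n}$ rounds suffice.

\paragraph{Second step: greedy matching.}
As in \cite{MRTV25}, we then run random greedy matching on the multigraph of pairs that share a set. Our probes have very uneven costs. We therefore need a weighted form of the bounds of \cite{YYI,Beh,MRTV25}, which we prove with a potential function. Dalirrooyfard, Makarychev and Mitrovi\'c \cite{DMM} used a related potential argument for the Pivot algorithm.

\paragraph{Third step: from pairs to $p$-tuples.}
For set cover itself we match $p$-tuples instead of pairs. A set with $u$ free elements is then chosen at rate about $u^p$, so a single random greedy matching imitates the whole greedy set cover algorithm. The parameter $p$ trades the approximation ratio against the number of queries.

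\paragraph{Fourth step: the lower bound.}
We hide a cheap cover behind $L$ layers of secret values. The useful sets of one layer are mixed with many decoys, and can be told apart only by knowing values from the previous layer. This pattern of one rare step per layer follows the matching lower bounds of Behnezhad, Roghani and Rubinstein \cite{BRR}.

An algorithm with almost $n^2$ queries sees many cycles, so we cannot argue on trees. Instead we mask the secrets with a linear code on an expander, as Bogdanov, Obata and Trevisan \cite{BOT} do. We track what has leaked with a closure operation like those of proof complexity \cite{AR}. The leak shrinks geometrically from one layer to the next.

\section{Preliminaries}

Logarithms are in base $2$, and $n$ is sufficiently large. We let $k=|\U|$ and pad $\F$ with empty sets so that $|\F|=n$. Families may contain repeated sets. ``With high probability'' means with probability $1-1/\mathrm{poly}(n)$.

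\subsection{Probabilistic Tools}

We use the Markov, Chebyshev and Chernoff bounds, and the inequality $t(1-\theta)^t\le1/\theta$ for $t\ge 0$ and $\theta\in(0,1]$. We also use the following fact.

\begin{proposition}[Scanning]\label{prop:scan}
Suppose items are scanned in increasing order of independent uniform labels, and the scan stops no later than the first of $t\ge1$ designated items. Then each item is reached with probability at most $1/t$.
\end{proposition}
\begin{proof}
An item that is reached has a smaller label than all other designated items.
\end{proof}

\subsection{Graph Theory}

Given an order on the vertices of a graph, the greedy independent set contains a vertex if and only if it contains none of its earlier neighbors. The standard local oracle examines the earlier neighbors recursively, in increasing order, and stops at the first one in the set.

\begin{proposition}[\cite{YYI}]\label{prop:yyi}
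For a graph $(V,E)$ and a uniformly random order, the expected number of oracle calls, summed over all starting vertices, is at most $|V|+|E|$.
\end{proposition}

\section{Sublinear Algorithm for Threshold Set Cover}\label{sec:thsc}

Fix $\eps$ and set
\[
G=\lceil\sqrt{\log n}\rceil+2,\qquad \lambda=2^{\sqrt{\log n}},\qquad \delta=\frac{\eps}{100G},\qquad \sigma=\frac\lambda\delta,\qquad s=\lceil3\sigma\ln n\rceil .
\]
Let $\theta_g=\min\{1,\lambda^g\delta k/n\}$, and note that $\theta_{G-1}=1$. The first two steps below define random objects, which the algorithm evaluates only locally.

\paragraph{(Step 1) Sparsification.}
Draw independent uniform labels $x_g(S),y_g(S,e)\in[0,1]$ for all $0\le g<G$, $S\in\F$ and $e\in\U$. Start from $\U_0=\U$ and $\Lc_0=\F$. In round $g=0,\dots,G-1$, put
\begin{align*}
\R_g&=\{S\in\Lc_g: x_g(S)\le\theta_g\},\qquad \U_{g+1}=\U_g\setminus\textstyle\bigcup_{S\in\R_g}S,\\
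\Lc_{g+1}&=\{S\in\Lc_g: y_g(S,e)\le1/\sigma\text{ for some }e\in S\cap\U_{g+1}\}.
\end{align*}
A set $S\in\Lc_g\setminus\Lc_{g+1}$ \emph{retires} in round $g$, and its \emph{remainder} is $S^*=S\cap\U_{g+1}$. Since $\theta_{G-1}=1$, every set retires. Let $\R=\bigcup_g\R_g$.

\paragraph{(Step 2) Matching.}
A \emph{slot} is a triple $(S,i,j)$ with $S\in\F$ and $1\le i<j\le s$. If $|S^*|\ge j$, the slot is an edge between the $i$th and $j$th elements of $S^*$, in a fixed order on $\U$. Otherwise it is void. Let $\Lambda$ be the set of slots. Draw $N=\lceil3|\Lambda|\ln|\Lambda|\rceil$ independent uniform slots. Process them in order, adding an edge to a matching $M$ whenever both of its ends are free.

\paragraph{(Step 3) Estimation.}
Let $W$ be the set of elements that are covered by $\R$ or matched by $M$. Test $O(1/\eps^2)$ uniform elements for membership in $W$. This gives a number $\widehat W$ that is within $\eps k/2$ of $|W|$ with probability $0.99$. Output $\widehat W/2-3\eps k/4$.

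\subsection{Proof of Correctness}

\begin{claim}\label{clm:good}
With probability at least $0.97$, we have $|\R|\le\eps k/2$, every remainder has at most $s$ elements, and every slot is drawn.
\end{claim}
\begin{proof}
An element of $\U_g$ that lies in $t$ sets of $\Lc_g$ stays in $\U_{g+1}$ with probability $(1-\theta_g)^t$. Hence
\[
\E\sum_{S\in\Lc_g}|S\cap\U_{g+1}|\le \frac{k}{\theta_g},\qquad\text{and so}\qquad \E|\Lc_{g+1}|\le\frac{k}{\sigma\theta_g}.
\]
As $\theta_{g+1}\le\lambda\theta_g$, this gives $\E|\R_{g+1}|\le\delta k$. Also $\E|\R_0|\le\delta k$. Thus $\E|\R|\le\eps k/100$, and Markov's inequality gives the first assertion with probability $0.98$.

A given set retires in a given round with more than $s$ elements with probability at most $(1-1/\sigma)^s\le n^{-3}$. A given slot is missed with probability at most $|\Lambda|^{-3}$. A union bound finishes the proof.
\end{proof}

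\begin{lemma}\label{lem:W}
On the event of Claim~\ref{clm:good}, we have $|W|/2-|\R|\le\chi\le|W|$.
\end{lemma}
\begin{proof}
Take the sets of $\R$, one set for each edge of $M$, and one set for each element outside $W$. This is a cover of size at most $|\R|+|W|/2+k-|W|$, which proves the first inequality.

Suppose two elements outside $W$ share a set $S$. Both belong to $\U_G$, and hence to $S^*$. They form an edge, which was drawn while both ends were free. This is a contradiction, so $\SC\ge k-|W|$.
\end{proof}

\subsection{Query Complexity}

Step 1 is evaluated by two mutually recursive tests.
\begin{itemize}
\item $\textsc{Element}_g(e)$, for $e\in\U_g$, passes if and only if $e\in\U_{g+1}$. It scans the sets with $x_g(S)\le\theta_g$ in increasing order of $x_g$ and asks whether $e\in S$. If so, it decides whether $S\in\Lc_g$ by running $\textsc{Set}_0(S),\dots,\textsc{Set}_{g-1}(S)$ until one fails. It stops at the first set of $\Lc_g$ that contains $e$.
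\item $\textsc{Set}_g(S)$, for $S\in\Lc_g$, passes if and only if $S\in\Lc_{g+1}$. It scans the elements with $y_g(S,e)\le1/\sigma$ in increasing order of $y_g$ and asks whether $e\in S$. If so, it decides whether $e\in\U_{g+1}$ by running $\textsc{Element}_0(e),\dots,\textsc{Element}_g(e)$ until one fails. It stops at the first element of $S\cap\U_{g+1}$.
\end{itemize}
Let $a_g(e)$ and $b_g(S)$ be the numbers of queries made by these tests, including recursive calls. They are $0$ when $e\notin\U_g$ or $S\notin\Lc_g$, respectively. For $S\in\Lc_g$, we can list all of $S\cap\U_{g+1}$ with
\[
T_g(S)=k+\sum_{e\in S}\sum_{j\le g}a_j(e)
\]
queries. For other sets put $T_g(S)=0$. Let $w_g(e)$ be the larger of $1$ and the number of sets of $\Lc_g$ containing $e$. Define
\[
A_g=\E\sum_e w_g(e)\,a_g(e),\qquad B_g=\E\sum_S T_g(S).
\]

\begin{lemma}\label{lem:AB}
We have $\E\sum_S|S\cap\U_{g+1}|\,b_g(S)\le B_g$. Moreover, $A_g\le4^g nk$ and $B_g\le2\cdot4^g nk$.
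\end{lemma}
\begin{proof}
Fix all labels except $y_g$. This fixes $\Lc_g$, $\U_{g+1}$ and all $a_j$ with $j\le g$. If $S\cap\U_{g+1}$ is nonempty, Proposition~\ref{prop:scan} shows that $\textsc{Set}_g(S)$ reaches each element with probability at most $1/|S\cap\U_{g+1}|$. This proves the first assertion.

Next fix the labels of the rounds before $g$. This fixes $\U_g$, $\Lc_g$ and all $b_i$ with $i<g$. The test $\textsc{Element}_g(e)$ reaches each set with probability at most $1/w_g(e)$. Therefore
\[
A_g\le nk+\sum_{i<g}\E\sum_S|S\cap\U_g|\,b_i(S)\le nk+\sum_{i<g}B_i,
\]
where we used $\U_g\subseteq\U_{i+1}$ and the first assertion. Since $\Lc_g\subseteq\Lc_j$ for $j\le g$, the definition of $T_g$ gives $B_g\le nk+\sum_{j\le g}A_j$. The two bounds follow by induction.
\end{proof}

To \emph{probe} a pair $(e,S)$ is to decide whether $e\in S^*$ and, if so, to list $S^*$.

\begin{lemma}\label{lem:probe}
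Each pair $(e,S)$ can be probed with $c(e,S)$ queries, where $\E\sum_{e,S}c(e,S)=O(\sigma4^Gnk)$.
\end{lemma}
\begin{proof}
Ask whether $e\in S$, and answer no if not. Then do the following for $g=0,1,\dots$. Run $\textsc{Element}_g(e)$, and answer no if it fails. Otherwise run $\textsc{Set}_g(S)$. If this fails, $S$ retires, and we list $S\cap\U_{g+1}$ and stop.

Round $g$ is reached only if $e\in S\cap\U_g$ and $S\in\Lc_g$. Summed over all pairs, the element tests of round $g$ thus cost at most $A_g$ in expectation. The set tests cost at most $B_g$, by Lemma~\ref{lem:AB}.

For the listings, fix all labels except $y_g$ and let $t=|S\cap\U_{g+1}|$. The set $S\in\Lc_g$ retires with probability $(1-1/\sigma)^t$, and it is then listed $t$ times. The expected cost is at most $\sigma T_g(S)$. The total is at most $nk+\sum_g(A_g+(1+\sigma)B_g)$.
\end{proof}

We defer the proof of the next lemma to Section~\ref{sec:rgmm}.

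\begin{lemma}\label{lem:rgmm}
Let $\Lambda$ be a set of slots, each of which is void or is an edge between two distinct vertices. Suppose that at cost $c(v,\tau)$ we can learn whether the slot $\tau$ is an edge at $v$ and, if so, its other end. Let $M$ be the greedy matching of $N$ independent uniform slots. There is an oracle that decides whether $v$ is matched, at a cost $Z_v$ satisfying
\[
\E\sum_v Z_v\le\frac{2N}{|\Lambda|}\sum_{v,\tau}c(v,\tau).
\]
\end{lemma}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:thsc}]
By Claim~\ref{clm:good} and Lemma~\ref{lem:W}, the output lies in $[\chi/2-\eps k,\chi]$ with probability at least $0.96$.

Deciding whether a uniform element is covered by $\R$ costs at most $\sum_gA_g/k$ queries in expectation. To decide whether it is matched, apply Lemma~\ref{lem:rgmm} with $c(e,(S,i,j))=c(e,S)$. By Lemma~\ref{lem:probe}, the expected cost is
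\[
O(\log n\cdot s^2\cdot\sigma4^G n)=n\cdot2^{O(\sqrt{\log n})}.
\]
Abort a run that exceeds $100$ times the bound on its expected cost, and return the median of $O(\log n)$ independent runs. The labels $x_g$ and the slot sequence are stored explicitly. The labels $y_g(S,\cdot)$ are generated on demand, in increasing order. The running time then obeys the same bound.

For the lower bound, let $k\ge4$. Take $k$ singletons and $n-k$ empty sets, so that $\chi=0$. Replacing one uniformly random set by $\U$ makes $\chi=k-1$. An algorithm must distinguish these cases, and it can do so only by querying the replaced set.
\end{proof}

\section{Random Greedy Matching with Costly Probes}\label{sec:rgmm}

\begin{proof}[Proof of Lemma~\ref{lem:rgmm}]
Let $\tau_1,\dots,\tau_N$ be the slots. To decide whether $v$ is matched in the first $t$ steps, the oracle probes $\tau_1,\dots,\tau_t$ at $v$ in order. When $\tau_i$ is an edge $vu$, it decides recursively whether $u$ is matched in the first $i-1$ steps. If $u$ is not, it answers yes and stops. If this never happens, it answers no. Let $Z_v(t)$ be the cost of this call, and let $c_v=\sum_\tau c(v,\tau)$.

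Let $d_u(t)$ be the number of edges that join $u$ to a vertex that is free after step $t$. Consider the potential $\Phi_t=\sum_ud_u(t)Z_u(t)$. Condition on the first $t$ slots. Below, sums over edges count multiplicity.

If $v$ is already matched, then $Z_v(t+1)=Z_v(t)$. If $v$ is free, then
\begin{equation}\label{eq:Z}
\E[Z_v(t+1)-Z_v(t)]=\frac1{|\Lambda|}\Big(c_v+\sum_{\text{edges }uv}Z_u(t)\Big).
\end{equation}
A free vertex $v$ becomes matched with probability $d_v(t)/|\Lambda|$. So, for every $u$,
\[
\E[d_u(t+1)-d_u(t)]=-\frac1{|\Lambda|}\sum_{\text{edges }uv,\ v\text{ free}}d_v(t).
\]
Since $d_u$ never increases and $Z_u$ never decreases,
\[
\Phi_{t+1}-\Phi_t\le\sum_u\big(d_u(t+1)-d_u(t)\big)Z_u(t)+\sum_vd_v(t)\big(Z_v(t+1)-Z_v(t)\big).
\]
In expectation the products $d_v(t)Z_u(t)$ cancel. What remains is
\[
\E[\Phi_{t+1}-\Phi_t]\le\sum_{v\text{ free}}c_v\,\frac{d_v(t)}{|\Lambda|}=\sum_vc_v\Pr[v\text{ becomes matched in step }t+1].
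\]
Each vertex is matched at most once and $\Phi_0=0$. Hence, unconditionally, $\E\Phi_t\le\sum_vc_v$ for all $t$. Summing \eqref{eq:Z} over the free vertices now gives
\[
\E\sum_v\big(Z_v(t+1)-Z_v(t)\big)\le\frac{\sum_vc_v+\E\Phi_t}{|\Lambda|}\le\frac{2\sum_vc_v}{|\Lambda|}.
\]
The lemma follows by summing over $t<N$.
\end{proof}

\section{Sublinear Algorithm for Set Cover}

This section proves the upper bounds of Theorems~\ref{thm:sc} and~\ref{thm:add}. Both come from the following statement.

\begin{proposition}\label{prop:upper}
Let $\eps=2^{-\ell}\le1/2$ and $\lambda\ge2$. With probability at least $0.8$, an $(O(\lambda\ell),\eps n)$-estimate of $\SC$ can be computed with $n\cdot2^{O(\ell+\ell^2/\log\lambda)}$ membership queries.
\end{proposition}

\subsection{Reduction to Bounded Degree}

Let $D=\lceil\eps^{-2}\rceil$.

\begin{lemma}\label{lem:core}
There is a random subset $\U^*\subseteq\U$ with the following properties.
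\begin{enumerate}
\item The elements outside $\U^*$ can be covered by at most $5\eps n$ sets in expectation.
\item Every set has at most $D$ elements in $\U^*$, and every element of $\U^*$ lies in at most $D$ sets.
\item With $O(n/\eps^5)$ membership queries we can decide whether $e\in\U^*$, list the sets containing such an $e$, or list $S\cap\U^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the sets independent uniform labels, and sample those with label at most $\eps$. Let $\U'$ be the set of elements in no sampled set, and let $f(e)$ be the number of sets containing $e$. To test whether $e\in\U'$, scan the sampled sets by increasing label until one contains $e$. By Proposition~\ref{prop:scan}, the cost $a(e)$ has expectation at most $n/f(e)$.

Listing $S\cap\U'$ costs $T(S)=k+\sum_{e\in S}a(e)$. We have
\[
\E\sum_ST(S)\le2n^2,\qquad \E\sum_S|S\cap\U'|=\E\sum_{e\in\U'}f(e)\le n/\eps .
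\]
Call $S$ \emph{heavy} if $T(S)>n/\eps$ or $|S\cap\U'|>D$. Let $\U^*$ consist of the elements $e\in\U'$ that have $f(e)\le D$ and lie in no heavy set. This gives the second property.

In expectation there are $\eps n$ sampled sets, at most $3\eps n$ heavy sets, and at most $\eps n$ elements of $\U'$ with $f(e)>D$. This gives the first property.

To test whether $S$ is heavy, start listing $S\cap\U'$ and give up after $n/\eps$ queries. To handle an element, query it against all sets and test at most $D$ of them. To handle a set that is not heavy, handle its at most $D$ elements in $\U'$.
\end{proof}

\subsection{Random Greedy Matching of Tuples}

We now restrict all sets to $\U^*$ and discard those that become empty. Let $\mathsf{OPT}$ be the optimum of this system. Then $|\U^*|/D\le\mathsf{OPT}\le\SC$, and we may assume $\mathsf{OPT}\ge1$.

Let $p=2+\lceil\log(2D)/\log\lambda\rceil$, and replace every element by $K=2pD$ copies. A \emph{hyperedge} is a pair $(S,P)$, where $P$ consists of $p$ copies of elements of $S$. Process the hyperedges in uniformly random order, and match $(S,P)$ if all copies in $P$ are free. When $(S,P)$ is matched, \emph{buy} $S$ with probability $\min\{1,2p/u_S\}$. Here $u_S$ is the number of free copies of elements of $S$ just before the match. At the end, add one set for each element that lies in no bought set.

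\begin{lemma}\label{lem:tuples}
The expected size of this cover is $O(\lambda\log D)\cdot\mathsf{OPT}$.
\end{lemma}
\begin{proof}
At each step, the next matched hyperedge is uniform among those whose copies are all free.

\emph{Sets added at the end.} Fix an element $e$, and let $\kappa$ be its number of free copies. Let $Y=1/\kappa$ while $e$ lies in no bought set, and $Y=0$ afterwards. Follow $Y$ until the first time that $\kappa<2p$. This time exists, because no set has $p$ free copies at the end. At this time $\kappa\ge p$.

Suppose the next hyperedge belongs to a set $S\ni e$, and let $u=u_S\ge\kappa\ge2p$. The hyperedge takes $d\le\kappa/2$ copies of $e$, where $\E d=p\kappa/u$. Since $1/(\kappa-d)\le(1+2d/\kappa)/\kappa$, the new value of $Y$ has expectation at most $(1-2p/u)(1+2p/u)Y\le Y$. Other sets do not change $Y$. So $Y$ is a supermartingale, and $e$ stays uncovered with probability at most $2p/K=1/D$. In expectation, at most $|\U^*|/D\le\mathsf{OPT}$ sets are added at the end.

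\emph{Bought sets.} Let $b(u)=\binom{u-1}{p-1}=\frac pu\binom up$ for $u\ge p$, and $b(u)=0$ otherwise. Suppose $m$ copies are free. The next step buys a set with probability at most
\[
2p\,\frac{\sum_Sb(u_S)}{\sum_Su_S\,b(u_S)}.
\]
Put $\theta=m/(2\lambda\,\mathsf{OPT})$. Call $S$ small if $p\le u_S<\theta$, and large if $u_S\ge\lambda\theta$. The values $u_S$ sum to at most $Dm$ over the small sets. They sum to at least $m/2$ over the large sets of an optimal cover.

For $u'\ge u\ge p$ we have $b(u')/u'\ge(u'/u)^{p-2}\,b(u)/u$, and $\lambda^{p-2}\ge2D$. So the large sets contribute at least as much to $\sum_Sb(u_S)$ as the small sets do. Hence the sets with $u_S\ge\theta$ carry at least half of this sum. The probability of a purchase is therefore at most $4p/\theta=8p\lambda\,\mathsf{OPT}/m$.

The number $m$ takes distinct values $pi$ with $i\le2D|\U^*|\le2D^2\,\mathsf{OPT}$. The expected number of purchases is at most
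\[
\sum_{i\le 2D^2\mathsf{OPT}}\min\{1,8\lambda\,\mathsf{OPT}/i\}\le\big(1+8\lambda\ln(2D^2)\big)\mathsf{OPT}.\qedhere
\]
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For $e\in\U^*$, let $z(e)$ be the sum of $1/|S|$ over the bought sets $S\ni e$, or $1$ if there are none. Let $z(e)=0$ outside $\U^*$. Then $0\le z(e)\le D$, and $\sum_ez(e)$ counts the bought sets and the sets added at the end. By Chebyshev's inequality, $O(D^2/\eps^2)$ uniform samples from $\U$ estimate this sum within $\eps n$ with probability $0.95$.

The matching is the random greedy independent set of the graph in which two hyperedges are adjacent when they share a copy. This graph has $nD^{O(p)}$ vertices and maximum degree $D^{O(p)}$. The value $z(e)$ is determined by the matched hyperedges that meet the sets containing $e$, together with their ranks and coins. Each hyperedge is needed by at most $pD^2$ elements. By Proposition~\ref{prop:yyi}, evaluating $z$ at a uniform element takes $D^{O(p)}$ list queries in expectation. By Lemma~\ref{lem:core}, all samples together cost $nD^{O(p)}$ membership queries in expectation. We abort at $20$ times this bound.

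Output the estimate plus $101\eps n$. By Markov's inequality, each of the following holds with probability $0.95$: the elements outside $\U^*$ can be covered by $100\eps n$ sets, and $\sum_ez(e)=O(\lambda\ell)\,\SC$. So with probability $0.8$ the output lies between $\SC$ and $O(\lambda\ell)\,\SC+102\eps n$. Rescaling $\eps$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:sc} and~\ref{thm:add}]
If $\ell\le\alpha^{2/3}$, take $\lambda=\alpha^{1/4}$. Proposition~\ref{prop:upper} gives an $(\alpha/2,\eps n)$-estimate $X$ with $n\cdot2^{O(\ell+\ell^2/\log\alpha)}$ queries. This proves the upper bound of Theorem~\ref{thm:add}.

For Theorem~\ref{thm:sc}, let $\ell=c\sqrt{\log n\log\alpha}$ for a small constant $c$. Then $\ell\le\alpha^{2/3}$, and $X$ costs at most $n^{3/2}$ queries. If $X\ge2\eps n$, then $X\le\alpha\,\SC$, and we output it.

Otherwise $\SC<2\eps n$, and we run the greedy algorithm with element sampling, in the style of \cite{DIMV,IMRVY}. For $\theta=2^{\lceil\log n\rceil},\dots,2,1$, make one pass over the sets. For each set, query every uncovered element independently with probability $\min\{1,\Theta(\log n)/\theta\}$, and so estimate the number of uncovered elements in the set. If the estimate is at least $3\theta/4$, take the set and read it completely.

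With high probability, we take every set that has at least $\theta$ uncovered elements when examined, and none that has fewer than $\theta/2$. A pass therefore starts with at most $2\theta\,\SC$ uncovered elements. It takes at most $4\,\SC$ sets and makes $O(n\,\SC\log n)$ queries. We obtain a cover of size $O(\log n)\,\SC\le\alpha\,\SC$ within a budget of $O(\eps n^2\log^2n)=n^2/2^{\Omega(\ell)}$ queries.
\end{proof}

\section{Lower Bound for Set Cover}

Both remaining lower bounds follow from one statement.

\begin{proposition}\label{prop:lower}
There is a constant $C_0$ with the following property. If $\alpha\ge C_0$ and $C_0\log\alpha\le\ell\le\min\{\alpha,(\log n)/C_0\}$, then an $(\alpha,2^{-\ell}n)$-estimate requires at least
\[
n\cdot2^{-3\ell}\cdot\min\big\{n,\ 2^{\ell^2/(160\log\alpha)}\big\}
\]
membership queries.
\end{proposition}

\subsection{The Hard Instances}

\paragraph{Parameters.}
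Let $r$ be the least power of two that is at least $\alpha^3$. Let $\mathbb F$ be the field of size $q=2r$. Put
\[
L=\Big\lfloor\frac{\ell}{4\log q}\Big\rfloor,\qquad D=\lfloor2^{\ell/4}\rfloor,\qquad \rho=\frac{\ln r}D,\qquad D'=(L+1)D.
\]
Let $N$ be the largest multiple of $r$ that is at most $n2^{-\ell/2}$. For large $C_0$, we have $N\ge n2^{-\ell/2}/2$ and
\begin{equation}\label{eq:par}
\frac{\ell}{20\log\alpha}\le L\le\alpha-1,\qquad 100D'q^{12}\le2^{\ell/2},\qquad 4r^2\rho\le2^{-\ell/8}.
\end{equation}

\paragraph{Boxes.}
For each \emph{level} $j\in\{0,\dots,L\}$, fix $D$ partitions of $[N]$ into ordered $r$-tuples. The tuples are called \emph{boxes}. For a collection $F$ of boxes, let $V(F)\subseteq[N]$ be the union of their entries. Put $m_0=N/(100D'r^3)$.

\begin{lemma}\label{lem:exp}
The partitions can be chosen so that $|V(F)|\ge(r-2)|F|$ whenever $|F|\le m_0$.
\end{lemma}
\begin{proof}
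Obtain the partitions from independent uniform permutations. Reveal the $rm$ entries of $m\le m_0$ given boxes one at a time. Each entry repeats an earlier one with conditional probability at most $2rm/N$. The probability that some $m$ boxes have $2m$ repeats is at most
\[
\binom{D'N/r}{m}\binom{rm}{2m}\Big(\frac{2rm}N\Big)^{2m}\le\Big(\frac{e^3D'r^3m}{N}\Big)^m\le4^{-m}.
\]
The sum over $m\ge1$ is less than $1$.
\end{proof}

We fix such partitions and make them public.

\paragraph{Hidden values and labels.}
Each $v\in[N]$ has values $x_{v,0},\dots,x_{v,L+1}\in\mathbb F$, and the second index is called the \emph{layer}. We set $x_{v,0}=0$. All other values are independent and uniform. A box $c=(v_1,\dots,v_r)$ of level $j$ \emph{touches} layers $j$ and $j+1$. We write
\[
x_c^-=(x_{v_i,j})_{i\le r},\qquad x_c^+=(x_{v_i,j+1})_{i\le r}.
\]

Enumerate $\mathbb F=\{\xi_1,\dots,\xi_{2r}\}$. Let $\mathcal C\subseteq\mathbb F^{2r}$ be the Reed--Solomon code of polynomials of degree less than $12$, evaluated at these points. Any $12$ coordinates of a uniform codeword are independent and uniform. So every nonzero vector of $\mathcal C^\perp$ has at least $13$ nonzero entries. Let $\gamma=(\xi_1^{12},\dots,\xi_r^{12})$.

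The \emph{status} of a box is either \emph{genuine} or \emph{decoy}. In the distribution \textsc{Yes}, each box is genuine independently with probability $\rho$. The distribution \textsc{No} is the same, except that all boxes of level $L$ are decoys. Draw independent uniform $z_c\in\mathcal C$ and $\zeta_c\in\mathbb F^r$. The \emph{label} of $c$ is
\[
y_c=\begin{cases}(x_c^-,\,x_c^+)+z_c&\text{if $c$ is genuine},\\ (x_c^-+\gamma,\,\zeta_c)+z_c&\text{if $c$ is a decoy}.\end{cases}
\]

\paragraph{The set system.}
The universe is $[N]\times\mathbb F^L$. This use of one product block per variable resembles the partition systems of \cite{Feige}. For $a\in\mathbb F^L$, put $a_0=0$, and let $a_{L+1}$ be a symbol outside $\mathbb F$.

Each \emph{block} $\{v\}\times\mathbb F^L$ is a set. In addition, take a box $c=(v_1,\dots,v_r)$ of level $j$ and a codeword $w\in\mathcal C$. Write $y_c+w=(u,u')$ with $u,u'\in\mathbb F^r$, and include the set
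\[
S_{c,w}=\bigcup_{i\le r}\{(v_i,a): a_j=u_i\text{ and }a_{j+1}\ne u'_i\}.
\]
There are $Nq^L\le n$ elements. By \eqref{eq:par}, there are $N+D'Nq^{12}/r\le n$ sets.

\begin{lemma}\label{lem:gap}
Under \textsc{No}, we always have $\SC\ge N/12$. Under \textsc{Yes}, we have $\alpha\,\SC+2^{-\ell}n<N/12$ with probability at least $0.95$.
\end{lemma}
\begin{proof}
For \textsc{No}, call the $N$ elements $(v,(x_{v,1},\dots,x_{v,L}))$ \emph{targets}. A block contains one target. The set $S_{c,w}$ can contain the target of $v_i$ only if coordinate $i$ of $u-x_c^-$ is zero.

If $c$ is a decoy, the vector $u-x_c^-$ lists values of a monic polynomial of degree $12$, so it has at most $12$ zeros. If $c$ is genuine, its level is below $L$, and $(u,u')-(x_c^-,x_c^+)$ is a codeword. A nonzero codeword has at most $11$ zeros. The zero codeword gives $u'=x_c^+$, and then the set contains no target. So every set contains at most $12$ targets.

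For \textsc{Yes}, take the set $S_{c,-z_c}$ for every genuine box $c$. For this set, $(u,u')=(x_c^-,x_c^+)$. Also take the block of every $v$ that, at some level, lies in no genuine box.

To see that this is a cover, consider an element $(v,a)$. Let $j\le L$ be the largest index with $a_j=x_{v,j}$, which exists because $a_0=x_{v,0}$. Then $a_{j+1}\ne x_{v,j+1}$. So the set chosen for any genuine box of level $j$ containing $v$ covers $(v,a)$.

Since $(1-\rho)^D\le1/r$, the expected size of the cover is at most $(L+1)N(1+\ln r)/r$. With probability $0.95$ we thus have $\alpha\,\SC\le20\alpha^2N(1+\ln r)/r\le N/100$. Finally, $2^{-\ell}n\le N/100$.
\end{proof}

\subsection{Indistinguishability}

We first consider algorithms that read the label of one box per query.

\begin{lemma}\label{lem:ind}
An algorithm that reads at most $Q\le m_0$ labels distinguishes \textsc{Yes} from \textsc{No} with advantage at most $2(2r\rho)^LQ$.
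\end{lemma}

We may assume that the algorithm is deterministic and never repeats a query. For the analysis, we \emph{open} some of the queried boxes, which means that we reveal their statuses. A queried box that is not open is \emph{pending}.

For each layer $j\in\{1,\dots,L+1\}$ we keep a set $A_j\subseteq[N]$, initially empty. The values $x_{v,j}$ with $v\in A_j$, and all values of layer $0$, are called \emph{exposed}. Whenever a box of level $i$ is opened, its entries are added to $A_i$ if $i\ge1$. If the box is genuine, they are also added to $A_{i+1}$. So the label of an open box involves no unexposed value.

When a box is queried, we do the following before returning its label.
\begin{enumerate}
\item If the box has level $0$, open it \emph{for layer $0$}.
\item While possible, choose a layer $j\ge1$ and a nonempty collection $F$ of pending boxes touching layer $j$ such that
\[
|V(F)\setminus A_j|<(r-3)|F|.
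\]
Add $V(F)$ to $A_j$, and open the boxes of $F$ \emph{for layer $j$}. Among several choices, take the first in a fixed order.
\end{enumerate}
A \emph{history} records the queries, the revealed statuses and the returned labels up to the end of some query. It determines the sets $A_j$.

\begin{claim}\label{clm:indep}
Fix a history $h$. Condition on any statuses for all boxes that agree with $h$ on the open boxes. The probability that the queried boxes have the labels recorded in $h$ is then a number $p(h)$ that depends only on $h$.
\end{claim}
\begin{proof}
The joint distribution of the open labels depends only on the open statuses. Condition on the exposed values and on the vectors $z_c,\zeta_c$ of the open boxes. This fixes the open labels and leaves the unexposed values independent and uniform. It suffices to show that the pending labels are now jointly uniform.

For a pending decoy, write $\zeta_c=x_c^++\zeta'_c$, where $\zeta'_c$ is uniform and independent of all other variables. Every pending label is then $(x_c^-,x_c^+)+z_c$ plus an independent shift. So it suffices to show that the vectors $(x_c^-,x_c^+)+z_c$ are jointly uniform.

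These vectors form an affine function of independent uniform variables. If they are not jointly uniform, then some nonzero linear form
\[
\sum_{c\text{ pending}}\big\langle\eta_c,\,(x_c^-,x_c^+)+z_c\big\rangle
\]
is constant. This means that every $\eta_c$ lies in $\mathcal C^\perp$, and that every unexposed value has total coefficient zero. Let $F$ be the collection of boxes with $\eta_c\ne0$. The vectors $\eta_c$ have at least $13|F|$ nonzero entries in total.

Let $F_j$ consist of the boxes of $F$ that touch layer $j$. Pending boxes have level at least $1$, so $\sum_{j\ge1}|F_j|=2|F|$. The boxes of $F_j$ have $r|F_j|$ coordinates in layer $j$. Since the loop has ended, these coordinates involve at least $(r-3)|F_j|$ distinct unexposed values. At least $2(r-3)|F_j|-r|F_j|=(r-6)|F_j|$ of those values occur in just one coordinate, and the coefficient of such a coordinate must be zero.

So layer $j$ has at most $6|F_j|$ nonzero entries. The total is at most $12|F|$, a contradiction.
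\end{proof}

The algorithm and the opening rule are deterministic. Hence a history $h$ occurs exactly when the open statuses and the queried labels agree with it. By Claim~\ref{clm:indep}, this has two consequences.
\begin{enumerate}
\item[(a)] Given $h$, the statuses of the unopened boxes are independent and have their prior distributions. The next query is determined by $h$, and the opening rule looks only at statuses that it has revealed. So every box, at the moment it is opened, is genuine with conditional probability at most $\rho$.
\item[(b)] A history in which no box of level $L$ is open has the same probability under \textsc{Yes} and \textsc{No}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:ind}]
By (b), it suffices to bound the probability under \textsc{No} that some box of level $L$ is opened. Let $G_j$ be the number of boxes opened for layer $j$, with $G_{L+2}=0$. Let $P_j$ be the number of genuine boxes among them. Then $G_0\le Q$, and $\E P_j\le\rho\,\E G_j$ by (a).

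For $j\ge1$, the set $A_j$ grows in only three ways.
\begin{itemize}
\item Opening a collection $F$ for layer $j$ adds at most $(r-3)|F|$ entries.
\item A box of level $j$ opened for layer $j+1$ adds at most $r$ entries.
\item A genuine box of level $j-1$ opened for layer $j-1$ adds at most $r$ entries.
\end{itemize}
All entries of the $G_j\le Q\le m_0$ boxes opened for layer $j$ lie in $A_j$. Lemma~\ref{lem:exp} therefore gives
\[
(r-2)G_j\le|A_j|\le(r-3)G_j+rG_{j+1}+rP_{j-1}.
\]
Writing $g_j=\E G_j$, we obtain $g_j\le r\,g_{j+1}+r\rho\,g_{j-1}$.

We claim that $g_j\le2r\rho\,g_{j-1}$ for $j=L+1,\dots,1$. By downward induction, $r\,g_{j+1}\le2r^2\rho\,g_j\le g_j/2$, and the claim for $j$ follows. A box of level $L$ is opened for layer $L$ or layer $L+1$. This happens with probability at most $g_L+g_{L+1}\le2(2r\rho)^LQ$.
\end{proof}

\subsection{Putting Everything Together}

It remains to show that each label costs about $n2^{-O(\ell)}$ membership queries. We do this by random relabeling. Chen, Kannan and Khanna \cite{CKK} also pass from a bounded-degree lower bound to pair queries.

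\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put
\[
R=\min\{n,2^{\ell^2/(160\log\alpha)}\},\qquad Q=2^{-\ell}R/2,\qquad t=\lfloor Q/D'\rfloor.
\]
By \eqref{eq:par}, we have $Q\le m_0$ and $2(2r\rho)^LQ\le0.1$. Also $1\le t\le N/2$ and $tN/(100r)\ge nR2^{-3\ell}$. Suppose that some estimator makes $T\le tN/(100r)$ membership queries. We use it to contradict Lemma~\ref{lem:ind}.

Draw a uniform permutation $\pi$ of $[N]$. Present the element $(\pi(v),a)$ under the name $(v,a)$, and rename the blocks in the same way. Queries to blocks are then answered without any information about $\pi$ or the labels. To answer a query on the name $(v,a)$ and the set $S_{c,w}$, test whether $\pi(v)=v_i$ for each of the $r$ entries $v_i$ of $c$. If all tests fail, answer no. Otherwise read the label of $c$, which determines the answer. Tests are never repeated.

Fix the labels and the estimator's coins. The simulation is then a deterministic strategy that makes at most $rT$ tests on $\pi$. The positions of its first $t$ successful tests determine the $t$ pairs tested at those positions. So the probability of $t$ successes is at most
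\[
\binom{rT}{t}\frac{(N-t)!}{N!}\le\Big(\frac{2erT}{tN}\Big)^t\le0.06.
\]
Abort at the $t$th success. Each entry lies in $D'$ boxes, so at most $tD'\le Q$ labels are read.

Answer \textsc{Yes} if the estimator finishes with an output below $N/12$. By Lemma~\ref{lem:gap}, this happens with probability at least $2/3-0.05-0.06>0.55$ under \textsc{Yes}, and at most $1/3$ under \textsc{No}. The advantage exceeds $0.1$, contradicting Lemma~\ref{lem:ind}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:sc} and~\ref{thm:add}]
For Theorem~\ref{thm:sc}, take $\ell=13\sqrt{\log n\log\alpha}$. For large $C$, the hypotheses of Proposition~\ref{prop:lower} hold and the minimum in it equals $n$. So even an $(\alpha,2^{-\ell}n)$-estimate needs $n^2/2^{39\sqrt{\log n\log\alpha}}$ queries.

In Theorem~\ref{thm:add} we have $C\ell\le\ell^2/\log\alpha\le\log n$. The proposition applies, the minimum equals its second term, and this term absorbs the factor $2^{-3\ell}$.
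\end{proof}

\section{Connection to Steiner Tree}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
Let $\U$ be the set of $k$ terminals, and let $\ST$ be the optimal cost. If $k<1000$, read all distances at terminals. These $O(nk)$ queries determine a $5/3$-approximation (see \cite{CKT}). So assume $k\ge1000$.

Let $\F$ contain the $k$ singletons and, for each Steiner point, the set of terminals at distance $1$ from it. Run the algorithm of Section~\ref{sec:thsc} with $\eps=1/200$ and two changes.
\begin{itemize}
\item All slots of a set with fewer than three elements are void. A successful probe reads the whole set, so this costs nothing.
\item We add to $W$ the set $I$ of terminals that are at distance $1$ from another terminal. Testing this costs $k$ queries per sample.
\end{itemize}
The query bound is unchanged. Assume the event of Claim~\ref{clm:good}, and let $\Gamma=2k-\ST$.

\emph{Upper bound on $\ST$.} The unit edges between terminals leave at most $k-|I|/2$ components, so $|I|\le2\Gamma$. Let $Y$ be the set of terminals covered by $\R$. At most $|Y|$ unit edges join these terminals into at most $|\R|$ components, so $|Y|\le\Gamma+2|\R|$.

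Each edge of $M$ comes from a Steiner point that is adjacent to a third terminal, which we call the anchor of the edge. Direct each edge of $M$ to the edge that contains its anchor, if there is one. Deleting one edge from each directed cycle leaves at least $|M|/2$ edges. Process these so that each comes after the edge it points to. Each one attaches two new terminals to its anchor at cost $3$ instead of $4$. Hence $|M|\le2\Gamma$. Altogether,
\[
|W|\le|I|+|Y|+2|M|\le7\Gamma+2|\R|.
\]

\emph{Lower bound on $\ST$.} As in Lemma~\ref{lem:W}, no Steiner point is at distance $1$ from three terminals outside $W$. Root an optimal tree at a terminal, and let every other vertex pay for the edge to its parent. Each such vertex pays at least $1$. A terminal outside $W$, other than the root, either pays $2$ or hangs from a Steiner point by a unit edge. Each Steiner point has at most two children of this kind. So $\ST\ge k+(k-|W|)/2-2$.

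Output $X=2k-(\widehat W-2\eps k)/7$. Suppose that $\widehat W$ is within $\eps k/2$ of $|W|$. The upper bound gives $X\ge\ST$, and the lower bound gives
\[
X\le\tfrac{13}7k+\tfrac17(k-|W|)+\eps k\le\tfrac{13}7(\ST+2)+\eps k\le\tfrac{15}8\ST.
\]
Taking the median of $O(\log n)$ runs gives the result with high probability.
\end{proof}

\end{document}
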